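\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mZ}{\underline{\mathbb Z}}
\newcommand{\mA}{\underline{A}}
\newcommand{\mRU}{\underline{RU}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbox}{\mathbin{\Box}}
\newcommand{\pt}{pt}
\newcommand{\dfn}{\textbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Bredon cohomology of a point with arbitrary coefficients]{The Bredon cohomology of a point for cyclic groups, with arbitrary coefficients}
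\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $RO(G)$-graded cohomology of a point for cyclic groups $G$, in all degrees and with coefficients in any Mackey functor. The main tool is a small chain model for virtual representation spheres. For Burnside ring coefficients we obtain the whole cohomology ring and a closed formula for each group, extending the constant-coefficient work of Dugger--Hazel and Zhang. The constant and Burnside calculations extend to all finite groups whose Sylow subgroups are cyclic. We show that these are exactly the groups for which the integral cohomology of a point involves only finitely many isomorphism types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $M$ a Mackey functor. The groups $H^\alpha_G(\pt;M)$, for $\alpha\in RO(G)$, are the coefficients of ordinary equivariant cohomology. They are hard to compute even when $G$ is cyclic. The difficulty is in the \dfn{irregular region}, where $\alpha$ involves nontrivial representations with both signs. For the constant Mackey functor $\mZ$ and cyclic groups of odd order, Dugger and Hazel \cite{DH} described the complement of this region, obtained partial results inside it, and asked for a combinatorial description of the remaining groups. Zhang \cite{Zh} has since computed the theory with $\mZ$ coefficients for every cyclic group, including products and norms.

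Much less is known for other coefficients. The universal case is the Burnside ring functor $\mA$, since every Mackey functor is a module over it. This case was done by Stong and Lewis for $C_p$ \cite{Le}, by Basu and Ghosh for cyclic groups of square-free order \cite{BG1}, and additively by Kriz and Lu for the dihedral group of order $2p$ \cite{KL}. Ferland and Lewis \cite{FL} treat arbitrary $M$ over $C_p$. Over $C_{p^N}$, Sikora and Yan \cite{SY} treat arbitrary $M$ outside the irregular region, and compute the positive cone for $\mA$. We know of no complete calculation with Burnside coefficients for any $N\geq 2$. The present paper gives one for all $p$ and $N$, as part of a description that applies to every $M$.
\medskip

To state the results, let $G=C_{p^N}$ with generator $t$. Let $G_j$ be the subgroup of order $p^j$, and put $M_j=M(G/G_j)$ and $M_{-1}=0$. Let $\lambda(k)$ be the plane on which $t$ rotates by $2\pi k/p^N$. For $p=2$ let $\sigma$ be the sign representation, so that $\lambda(2^{N-1})=2\sigma$. Call a degree \dfn{complex} if it has the form
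\[
\alpha=2m_0+\sum_{0<k\leq p^N/2}m_k\lambda(k).
\]
Every degree is uniquely a complex degree plus $\epsilon+\epsilon'\sigma$ with $\epsilon,\epsilon'\in\{0,1\}$, where $\epsilon'=0$ if there is no sign representation. To a complex degree we attach the numbers
\[
d_j=\tfrac12\dim\alpha^{G_j}\quad(0\leq j\leq N),\qquad
c_j=\prod_{v_p(k)=j}(k/p^j)^{m_k}\in(\Z/p^{N-j})^\times\quad(0\leq j<N).
\]
We choose integers representing the $c_j$.

In Section~\ref{se:models} we write down complexes $L_j$ and $T_j$ of free Mackey functors, each with at most one orbit in every degree. They satisfy $\Sigma^2T_j=T_j$ and come with explicit chain maps $\tau_j\colon L_j\to T_j$ and $\rho_j\colon L_j\to T_{j-1}$. The first result extends the linear models of \cite[Section 5]{DH} and \cite{SY} to virtual representations.

\begin{thm}\label{th:model}
For every complex degree $\alpha$, the cellular chain complex of $S^\alpha$ is chain homotopy equivalent to the mapping fiber of
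\[
\bigoplus_{j=0}^N\Sigma^{2d_j}L_j\longrightarrow\bigoplus_{j=0}^{N-1}T_j,\qquad
(x_j)\mapsto(\tau_jx_j-c_j\rho_{j+1}x_{j+1}).
\]
Thus for every Mackey functor $M$, the groups $H^{\alpha+*}_G(\pt;M)$ are the cohomology of an explicit complex with at most $2N+1$ summands $M_j$ in each degree. When $p=2$, the groups $H_G^{\alpha+\sigma+*}(\pt;M)$ are the cohomology of the cone of the transfer from $G_{N-1}$ on this complex.
\end{thm}

Call $M$ \dfn{plain} if each $M_j$ is torsion-free and $t$ acts trivially on it. Examples are $\mZ$, $\mA$, and the complex representation ring $\mRU$. For plain $M$ define subgroups of $M_j$ by
\[
M_j^{(k)}=\begin{cases}M_j&\text{if $k\leq0$},\\ p^{k-1}\tr(M_{j-1})&\text{if $k\geq1$.}\end{cases}
\]
Since $\res\circ\tr=p$, restriction carries $M_j^{(k)}$ into $p^kM_{j-1}$. So for complex $\alpha$ we can define
\begin{gather*}
\partial_\alpha\colon\bigoplus_{j=0}^N M_j^{(-d_j)}\big/p^{N-j}M_j^{(1-d_j)}\longrightarrow\bigoplus_{j=0}^{N-1}M_j/p^{N-j}M_j,\\
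(x_j)\mapsto(x_j-c_j\,p^{d_{j+1}}\res x_{j+1}).
\end{gather*}
For $p=2$, let $\partial_{\alpha+\sigma}$ be obtained from $\partial_\alpha$ by reducing every summand with $j<N$ modulo $2$.

\begin{thm}\label{th:ring}
Let $M$ be plain, and let $\alpha$ be a complex degree or a complex degree plus $\sigma$.
\begin{enumerate}[(a)]
\item $H^\alpha_G(\pt;M)\cong\ker\partial_\alpha$ and $H^{\alpha+1}_G(\pt;M)\cong\coker\partial_\alpha$.
\item Suppose $M$ is a commutative Green functor. The product of two cokernel classes is zero. The product of a kernel class $(x_j)$ with a kernel or cokernel class $(y_j)$ is $(x_jy_j)$, unless both degrees have $\epsilon'=1$. In that case the coordinates with $j<N$ are $2^{N-1-j}x_jy_j$ instead.
\item For complex $\alpha$, the groups in (a) for the subgroup $G_m$ are obtained by replacing $N$ with $m$, keeping the $c_j$ and $d_j$. Restrictions are induced by the evident projections, and transfers by multiplication by the index.
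\end{enumerate}
\end{thm}

Next we identify the groups. Let $\alpha$ be any degree and put $n_j=\dim\alpha^{G_j}$. The sequence $(n_0,\ldots,n_N)$ determines $\epsilon$, $\epsilon'$, and the numbers $d_j$ for the complex part of $\alpha$. For $0\leq j\leq N$ set
\[
\ell_j=d_1+\cdots+d_j,\qquad h_j=\ell_j+w_j,\qquad
w_j=\begin{cases}N-j&\text{if $\epsilon'=0$},\\ \min(1,N-j)&\text{if $\epsilon'=1$.}\end{cases}
\]
Put $\ell_{-1}=h_{-1}=-\infty$ if $n_0>0$, and $\ell_{-1}=h_{-1}=+\infty$ otherwise. For any two sequences $\ell\leq h$ indexed by $-1,\ldots,N$, and for $0\leq j<N$, define
\begin{equation}\label{eq:E}
E_j(\ell,h)=\max\Bigl(0,\ h_j-\min_{a,b}\max\{h_a,h_b,\ell_{a+1},\ldots,\ell_{b-1}\}\Bigr).
\end{equation}
The minimum is over all $-1\leq a<j<b\leq N$ such that $j$ is the first index at which $h_{a+1},\ldots,h_{b-1}$ attains its maximum. Finally, let
\[
\cH(n_0,\ldots,n_N)=\Z^r\oplus\bigoplus_{j=0}^{N-1}\Z/p^{E_j},\qquad
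E_j=\begin{cases}E_j(\ell,h)&\text{if $\epsilon=0$},\\E_j(-h,-\ell)&\text{if $\epsilon=1$,}\end{cases}
\]
where $r=1$ if $n_0=\epsilon'=0$ and $r=0$ otherwise. Shorter sequences are treated in the same way, using the smaller value of $N$.

\begin{thm}\label{th:groups}
Let $G=C_{p^N}$ and let $\alpha\in RO(G)$.
\begin{enumerate}[(a)]
\item $H^\alpha_G(\pt;\mZ)\cong\cH(n_0,\ldots,n_N)$.
\item If $i\geq1$ and $n_i>0$, put $b(i)=i$. Otherwise let $b(i)$ be the largest $b\geq i$ such that $n_{i+1},\ldots,n_b$ are all positive. Then
\[
H^\alpha_G(\pt;\mA)\cong\bigoplus_{i=0}^N\cH(n_i,\ldots,n_{b(i)},\,n_{b(i)+1}+2,\ldots,n_N+2).
\]
\item Put $n_j'=n_j$ if $n_j>0$ and $n'_j=n_j+2$ otherwise. With $\varphi$ the Euler function,
\[
H^\alpha_G(\pt;\mRU)\cong\bigoplus_{i=0}^N\cH(n_i,n'_{i+1},\ldots,n'_N)^{\oplus\varphi(p^i)}.
\]
\end{enumerate}
\end{thm}

So every Burnside cohomology group is a direct sum of constant-coefficient groups for the quotients of $G$, although $\mA$ does not itself split in this way. The formulas also settle which groups can appear.

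\begin{cor}\label{co:which}
The groups that occur as $H^\alpha_{C_{p^N}}(\pt;\mZ)$ are, up to isomorphism, exactly the subgroups of $\Z/p^N\oplus\Z/p^{N-2}\oplus\cdots$ and the groups $\Z\oplus B$ with $B\subseteq\Z/p^{N-1}\oplus\Z/p^{N-3}\oplus\cdots$. The torsion subgroup of $H^\alpha_{C_{p^N}}(\pt;\mA)$ needs at most $\lfloor(N+1)^2/4\rfloor$ generators, and this bound is attained.
\end{cor}

Now let $G$ be any finite group with a cyclic Sylow $p$-subgroup $P$. Let $\chi\colon N_G(P)\to\F_p^\times$ give the action on $\Hom(P,\F_p)$, with $\chi=1$ if $P$ is trivial. Call $\alpha\in RO(G)$ \dfn{$p$-admissible} if
\[
\det(g\mid\alpha)\,\chi(g)^{\lfloor\dim\alpha/2\rfloor}=1\in\F_p^\times\qquad\text{for all $g\in N_G(P)$.}
\]
A group is $p$-perfect if it has no nontrivial quotient of $p$-power order. For $J\subseteq G$ write $\Gamma_J=N_G(J)/J$, and let $P_J$ be a Sylow $p$-subgroup of $\Gamma_J$.

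\begin{thm}\label{th:sylow}
Suppose that $P$ is cyclic. Then $H_G^\alpha(\pt;\mZ)_{(p)}$ is isomorphic to $H^\alpha_P(\pt;\mZ)_{(p)}$ if $\alpha$ is $p$-admissible, and is zero otherwise. Also
\[
H^\alpha_G(\pt;\mA)_{(p)}\cong\bigoplus_{J}H^{\alpha^J}_{P_J}(\pt;\mA)_{(p)},
\]
where $J$ runs over the conjugacy classes of $p$-perfect subgroups for which $\alpha^J\in RO(\Gamma_J)$ is $p$-admissible. These isomorphisms are multiplicative.
\end{thm}

This gives the complete answer, for $\mZ$ and $\mA$, whenever all Sylow subgroups are cyclic. For cyclic groups of any order the reduction works for every $M$; see Proposition~\ref{pr:cyclic}. The last result shows that answers of this bounded kind exist for no other groups.

\begin{thm}\label{th:dichotomy}
For a finite group $G$, the groups $H^\alpha_G(\pt;\mZ)$ fall into finitely many isomorphism classes if and only if every Sylow subgroup of $G$ is cyclic.
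\end{thm}

We should separate what is new here from what is not. Theorem~\ref{th:groups}(a) and the case $M=\mZ$ of Theorem~\ref{th:ring} are other forms of a calculation already made in \cite{Zh}. We prove them because the rest depends on them. Zhang also observes that the $\mZ$ theory of a finite group is determined by its Sylow subgroups together with Weyl actions; Theorem~\ref{th:sylow} evaluates those actions.

Our decomposition of the sphere is an iterated Tate square \cite{GM}. Versions of it appear in \cite{NS}, \cite{AMR}, \cite{Y} and \cite{Zh}, and \cite{AMR} derives from it chain complexes for $\mZ$ coefficients at odd primes. What we add is that the pieces have strict one-orbit models over the Burnside category, to which any coefficients can be applied. Related calculations for topological Hochschild homology are in \cite{Ge} and \cite{Su}.

We do not compute norms. For a Mackey functor that is not plain, our answer is the complex of Theorem~\ref{th:model} and not a formula for its cohomology.

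\subsection{Notation and terminology}
Complexes are graded cohomologically, with $(\Sigma X)^k=X^{k+1}$. Without decoration, $\res$ and $\tr$ are the maps between adjacent levels $j-1$ and $j$. We regard $RO(G)$ as the free abelian group on chosen irreducibles and form graded rings as in \cite{D}. Classes in complex degrees are then central.

\section{Complexes of Mackey functors}\label{se:complexes}

This section collects the formal facts we need. Here $G$ is any finite group.

\subsection{The homotopy category}
For a finite $G$-set $X$, let $F_X$ be the Mackey functor represented by $X$. It is self-dual, and we have $F_{G/G}=\mA$, $F_X\bbox F_Y=F_{X\times Y}$, and $(F_X\bbox M)(G/G)=M(X)$.

Let $\cK$ be the category of unbounded complexes of Mackey functors and chain homotopy classes of maps. It is tensor triangulated under the box product, totalized by direct sums. We write $S^V$ for the reduced cellular chain complex of a representation sphere. This is an invertible bounded complex of projectives, so $S^\alpha$ is defined for all $\alpha\in RO(G)$. For $X$ in $\cK$ put
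\[
H^\alpha(X)=\cK(\mA,S^\alpha\bbox X).
\]
In integer degrees this is the cohomology of the complex $X(G/G)$. For a Mackey functor $M$ we have $H^\alpha(M)=H_G^\alpha(\pt;M)$, compatibly with products, because the derived category of Mackey functors is the homotopy category of $H\mA$-modules \cite[Section 5]{PSW}.

\subsection{Idempotent algebras}
A map $\eta\colon\mA\to R$ in $\cK$ makes $R$ an \dfn{idempotent algebra} if $R\bbox\eta$ is an isomorphism. We use the following standard facts; see \cite{BF}. Such an $R$ has a unique ring structure with unit $\eta$, and it is commutative. A map from $R$ to an $R$-module is determined by its composite with $\eta$. Unit-preserving maps between idempotent algebras are unique, and they are ring maps. Box products of idempotent algebras are idempotent.

For a normal subgroup $H$, let $W_H$ be the cellular chain complex of a finite-type model for $E(G/H)$. Let $\widetilde W_H$ be the cone of the augmentation $W_H\to\mA$, and let $B_H=W_H^*$ be the termwise dual of $W_H$. Then $H^*(B_H\bbox M)$ is the group cohomology $H^*(G/H;M(G/H))$, with its cup product.

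\begin{lemma}\label{le:idem}
Let $K\subseteq H$ be normal subgroups.
\begin{enumerate}[(a)]
\item $F_{G/J}\bbox\widetilde W_H$ is contractible for all $J\subseteq H$.
\item $\widetilde W_H$ and $B_H$ are idempotent algebras.
\item The cone of $W_K\to\mA\to B_H$ is isomorphic under $\mA$ to $\widetilde W_K\bbox B_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $G/J\times E(G/H)\to G/J$ is an equivariant homotopy equivalence. Dually, $F_{G/J}\bbox\widetilde W_H^*$ is contractible. The skeleta of $W_K$ therefore give exhaustive, degreewise split filtrations of $W_K\bbox\widetilde W_H$ and $W_K\bbox\widetilde W_H^*$ with contractible quotients. Such filtrations split, so both complexes are contractible.

For $K=H$, the first of these says that $\widetilde W_H$ is idempotent and that $W_H\bbox W_H\to W_H$ is a homotopy equivalence. Only finitely many terms contribute to each degree of $W_H\bbox W_H$, so we may dualize to see that $B_H$ is idempotent. The second says that $W_K\to W_K\bbox B_H$ is a homotopy equivalence, which gives (c).
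\end{proof}

\subsection{Euler and orientation classes}
Let $a_V\colon\mA\to S^V$ be the inclusion of the origin. Suppose $V$ is an oriented representation of $G/H$. Then $W_H\bbox S^V$ comes from a complex of free $\Z[G/H]$-modules whose only homology is a trivial module $\Z$ in dimension $\dim V$. Hence it is homotopy equivalent to $\Sigma^{\dim V}W_H$. Dualizing shows that the Thom class is a unit in $H^\star(B_H)$. Call its inverse $u_V\in H^{V-\dim V}(B_H)$. These classes are compatible with the maps $B_H\to B_K$, and
\begin{equation}\label{eq:euler}
a_V=e(V)\,u_V\quad\text{in $H^\star(B_H)$},
\end{equation}
where $e(V)\in H^{\dim V}(G/H;\Z)$ is the ordinary Euler class.

\section{Small models for virtual spheres}\label{se:models}

From here until Section~\ref{se:change} we take $G=C_{p^N}$. We resolve $\mA$ by idempotent algebras over which every complex sphere becomes an integer suspension, and then record how these trivializations differ.

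Write $F_j=F_{G/G_j}$ and $F_{-1}=0$, and put $\nu_j=1+t+\cdots+t^{p^{N-j}-1}$. The maps $\tr\colon F_{j-1}\to F_j$ and $\res\colon F_j\to F_{j-1}$ commute with $t$ and satisfy
\begin{equation}\label{eq:rel}
\tr\nu_{j-1}=p\,\nu_j\tr,\qquad \nu_{j-1}\res=p\res\nu_j,\qquad \res\nu_j\tr=\nu_{j-1}.
\end{equation}
Define complexes
\begin{align*}
T_j&=\bigl(\cdots\xrightarrow{\ \nu_j\ }F_j\xrightarrow{1-t}F_j\xrightarrow{\ \nu_j\ }F_j\xrightarrow{1-t}F_j\xrightarrow{\ \nu_j\ }\cdots\bigr),\\
L_j&=\bigl(\cdots\xrightarrow{\nu_{j-1}}F_{j-1}\xrightarrow{1-t}F_{j-1}\xrightarrow{\nu_j\tr}F_j\xrightarrow{1-t}F_j\xrightarrow{\ \nu_j\ }\cdots\bigr).
\end{align*}
In both, $1-t$ is the differential leaving each even degree. The complex $L_j$ is $F_{j-1}$ in negative degrees and $F_j$ in nonnegative degrees. Each complex receives a unit map from $\mA$, given by restriction in degree $0$. In degrees $2d$ and $2d+1$ put
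\[
\tau_j=\begin{cases}1&\text{if $d\geq0$},\\p^{-d-1}\tr&\text{if $d<0$},\end{cases}
\qquad\qquad
\rho_j=\begin{cases}p^d\res&\text{if $d\geq0$},\\1&\text{if $d<0$}.\end{cases}
\]
By \eqref{eq:rel} these are unit-preserving chain maps $\tau_j\colon L_j\to T_j$ and $\rho_j\colon L_j\to T_{j-1}$.

\begin{lemma}\label{le:triangle}
The unit maps and the maps $\tau_j-\rho_{j+1}$ form an exact triangle
\[
\mA\longrightarrow\bigoplus_{j=0}^NL_j\longrightarrow\bigoplus_{j=0}^{N-1}T_j.
\]
\end{lemma}

\begin{proof}
In negative degrees the $\rho_j$ are identities, so the second map is a triangular isomorphism. In nonnegative degrees the $\tau_j$ are identities, so it is a split surjection whose kernel projects isomorphically to the summand $j=N$. The kernel is therefore the complex $\mA\xrightarrow{0}\mA\xrightarrow{1}\mA\xrightarrow{0}\cdots$, starting in degree $0$. The first map is a homotopy equivalence from $\mA$ to this kernel.
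\end{proof}

Abbreviate $W_{G_j}$ and $B_{G_j}$ to $W_j$ and $B_j$, and put $W_{-1}=0$. Take $W_j$ to be the standard periodic resolution. After rescaling generators by elements $\pm t^i$, the nonnegative part of $L_j$ or $T_j$ is $B_j$. In this way $L_j$ is the cone of $W_{j-1}\to\mA\to B_j$, and $T_j$ is the cone of $W_j\to\mA\to B_j$. Lemma~\ref{le:idem} gives
\[
L_j\cong\widetilde W_{j-1}\bbox B_j,\qquad T_j\cong\widetilde W_j\bbox B_j.
\]
So these are idempotent algebras, and $\tau_j$ and $\rho_j$ are ring maps.

Let $s_j\in H^2(G/G_j;\Z)$ be the class of the cochain $1$. It is the Euler class of $\lambda(p^j)$, up to a sign that depends only on conventions. We orient all the planes $\lambda(k)$ uniformly so that this sign is positive.

\begin{lemma}\label{le:s}
Multiplication by $s_j$ on $T_j$ is the identity map $T_j\to\Sigma^2T_j=T_j$. Multiplication by $s_j$ on $L_j$ is the map $L_j\to\Sigma^2L_j$ given by $1$ in degrees $\geq0$, by $\tr$ in degrees $-2$ and $-1$, and by $p$ in lower degrees.
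\end{lemma}

\begin{proof}
By \eqref{eq:rel} both are chain maps, and both send the unit to $s_j$. This determines them in $\cK$, since the domains are idempotent algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Write $a_k$ and $u_k$ for the classes of $\lambda(k)$. If $p^j\mid k$ then $u_k$ is a unit in $H^\star(B_j)$, and so in $H^\star(L_j)$. Since Euler classes of line bundles are additive, \eqref{eq:euler} reads
\begin{equation}\label{eq:gold}
a_k=(k/p^j)\,s_j\,u_k.
\end{equation}
If $p^j\nmid k$ then the cone of $a_k$ is built from copies of some $F_i$ with $i<j$. By Lemma~\ref{le:idem}(a), $a_k$ is then a unit in $H^\star(L_j)$. Hence
\[
\omega_j=\prod_{p^j\mid k}u_k^{m_k}\prod_{p^j\nmid k}a_k^{m_k}\in H^{\alpha-2d_j}(L_j)
\]
is a unit. The classes $\omega_j$ and $\omega_{j+1}$ differ only in the factors with $v_p(k)=j$. By \eqref{eq:gold}, in $H^\star(T_j)$ we have
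\[
\rho_{j+1}(\omega_{j+1})\,s_j^{d_{j+1}}=c_j\,\tau_j(\omega_j)\,s_j^{d_j}.
\]
Here we use that $p^{N-j}=0$ in $H^0(T_j)$.

Box the triangle of Lemma~\ref{le:triangle} with $S^\alpha$. Use multiplication by $\omega_j$ to identify $\Sigma^{2d_j}L_j$ with $S^\alpha\bbox L_j$, and multiplication by $\tau_j(\omega_j)s_j^{d_j}$ to identify $T_j$ with $S^\alpha\bbox T_j$. By Lemma~\ref{le:s} and the last display, the second map in the triangle becomes the map in the statement. So $S^\alpha$ is isomorphic in $\cK$ to its mapping fiber.

The statements about $M$ follow by boxing with $M$ and evaluating at $G/G$. For the last one, use that $S^\sigma$ is the cone of $\tr\colon F_{N-1}\to\mA$.
\end{proof}

\section{The cohomology of a point}\label{se:point}

Now let $M$ be plain. We compute the cohomology of the pieces $L_j\bbox M$ and $T_j\bbox M$, and then assemble it.

On $M_j$ we have $1-t=0$ and $\nu_j=p^{N-j}$. Transfers are injective, since $\res\circ\tr=p$. Hence both complexes have no cohomology in odd degrees, and
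\begin{equation}\label{eq:pieces}
H^{2d}(T_j\bbox M)=M_j/p^{N-j}M_j,\qquad
H^{2d}(L_j\bbox M)=M_j^{(-d)}\big/p^{N-j}M_j^{(1-d)}.
\end{equation}
For $d<0$ the second identification sends a cocycle $y\in M_{j-1}$ to $p^{-d-1}\tr y$. In these terms $\tau_j$ induces $x\mapsto x$, and $\rho_j$ induces $x\mapsto p^d\res x$. The latter map is an isomorphism when $d<0$ and $j\geq 1$.

\begin{lemma}\label{le:products}
If $M$ is a plain commutative Green functor, then the products on the groups \eqref{eq:pieces} are induced by the product of $M_j$.
\end{lemma}

\begin{proof}
Frobenius reciprocity gives $M_j^{(k)}M_j^{(l)}\subseteq M_j^{(k+l)}$, so the claim makes sense. The ring $H^*(B_j\bbox M)$ is $M_j[s_j]/(p^{N-j}s_j)$. It surjects onto the nonnegative degrees of both rings, which proves the claim for two factors of nonnegative degree. For $T_j$ the rest follows by inverting $s_j$.

For $L_j$, products that land in a negative degree are detected by the ring map $\rho_j$. So the claim holds for them as well. It remains to multiply a class $z$ of negative degree by a class $xs_j^d$ with $x\in M_j$ and $d\geq0$. The product $xz$ has negative degree and is already known. By Lemma~\ref{le:s}, multiplication by $s_j$ is induced by the inclusions $M_j^{(k)}\subseteq M_j^{(k-1)}$, as required.
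\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
First let $\alpha$ be complex. Since the odd groups vanish, Theorem~\ref{th:model} gives an exact sequence
\begin{equation}\label{eq:four}
0\to H^\alpha(M)\to\bigoplus_jH^\alpha(L_j\bbox M)\to\bigoplus_jH^\alpha(T_j\bbox M)\to H^{\alpha+1}(M)\to0.
\end{equation}
By \eqref{eq:pieces} its middle map is $\partial_\alpha$. This proves (a) for complex degrees.

Next we prove (c). On restriction to $G_m$, the algebras $L_j$ and $T_j$ become contractible for $j>m$. For $j\leq m$ they become the corresponding algebras for $G_m$, and $T_m$ is then contractible. We trivialize using the restricted classes $\omega_j$. Restriction in group cohomology and in Tate cohomology sends $s_j$ to $s_j$. So restriction on the groups \eqref{eq:pieces} is the evident projection; for $L_j$ this is checked through $B_j$ in nonnegative degrees and through $\rho_j$ in negative degrees.

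In particular, restriction on these groups is onto. The transfer is therefore determined by the composite $\tr_{G_m}^G\res_{G_m}^G$, which is multiplication by $[G/G_m]\in A(G)$. This element acts on \eqref{eq:pieces} through its restriction to $G_j$, which is $p^{N-m}$ for $j\leq m$. This proves (c).

Now let $p=2$. By what we just showed, the transfer from $G_{N-1}$ is injective on each of the groups \eqref{eq:pieces}. Its image consists of the multiples of $2$ if $j<N$, and is zero if $j=N$. Apply the triangle $F_{N-1}\to\mA\xrightarrow{a_\sigma}S^\sigma$ to $X=L_j\bbox M$ or $T_j\bbox M$. It shows that $H^{\alpha+\sigma\pm1}(X)=0$, and that multiplication by $a_\sigma$ identifies $H^{\alpha+\sigma}(X)$ with the cokernel of this transfer. So \eqref{eq:four} also holds in degree $\alpha+\sigma$, with middle map $\partial_{\alpha+\sigma}$. This completes (a).

For (b), the first map in \eqref{eq:four} is a ring map and the last is a map of $H^\star(M)$-modules. The units $\omega_j$ are multiplicative in $\alpha$. So Lemma~\ref{le:products} gives the products involving a kernel class. If both degrees have $\epsilon'=1$, there is an extra factor $a_\sigma^2=a_{2^{N-1}}$. By \eqref{eq:gold}, its coordinates are $2^{N-1-j}$ for $j<N$ and $1$ for $j=N$.

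Finally, a cokernel class maps to zero in every $H^\star(L_j\bbox M)$. Hence so does a product of two such classes. That product lies in a degree where these maps are jointly injective, so it vanishes.
\end{proof}

\begin{example}
For $M=\mA$, the ring $M_j$ has basis $[G_j/G_i]$ for $0\leq i\leq j$, and the image of the transfer is spanned by the elements with $i<j$. Take $N=1$ and $\alpha=\lambda(k)-\lambda(1)$. Then
\[
H^\alpha(\mA)=\{(x_0,x_1)\in\Z^2:\ x_0\equiv kx_1\bmod p\},
\]
which is the twisted Burnside module found in \cite{Le}. In general the numbers $c_j$ record the twisting of this kind.
\end{example}

\section{Isomorphism types}\label{se:types}

In this section we prove Theorem~\ref{th:groups} and Corollary~\ref{co:which}. We first diagonalize $\partial_\alpha$ for $\mZ$, and then reduce the other coefficients to that case.

\subsection{Chains of cyclic groups}
As in \cite{Zh}, it is convenient to write cyclic groups as subquotients of $\Z[1/p]$. Let $\ell_i\leq h_i$ be integers for $-1\leq i\leq N$, with equality for $i=-1$ and $i=N$. Put
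\[
V_i=p^{\ell_i}\Z/p^{h_i}\Z,\qquad
U_i=p^{\max(\ell_{i-1},\ell_i)}\Z\big/p^{\max(h_{i-1},h_i)}\Z.
\]
Let $\delta\colon\bigoplus_{i=0}^NU_i\to\bigoplus_{i=0}^{N-1}V_i$ be the map $(x_i)\mapsto(x_i-x_{i+1})$. The next lemma is a form of the elder rule from persistent homology \cite{EH}.

\begin{lemma}\label{le:chain}
$\ker\delta\cong\bigoplus_j\Z/p^{E_j(\ell,h)}$ and $\coker\delta\cong\bigoplus_j\Z/p^{E_j(-h,-\ell)}$.
\end{lemma}

\begin{proof}
Define $U_i'$ like $U_i$, with minima in place of maxima. There are exact sequences $0\to U_i\to V_{i-1}\oplus V_i\to U_i'\to0$. Since $V_{-1}=V_N=0$, their sum has the form $0\to U\to V\oplus V\to U'\to0$. Let $\Delta\subseteq V\oplus V$ be the diagonal. Both $\delta$ and the difference map $\delta'\colon V\to U'$ have kernel $U\cap\Delta$ and cokernel $(V\oplus V)/(U+\Delta)$. Up to sign, the Pontryagin dual of $\delta'$ is the map $\delta$ for the sequences $(-h,-\ell)$. So it is enough to compute $Z=\ker\delta'$.

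The group $Z$ consists of the sequences $v_i\in V_i$ with
\[
v_{i-1}\equiv v_i\bmod p^{\min(h_{i-1},h_i)}\Z\qquad(0\leq i\leq N).
\]
Order the indices by declaring $i\prec j$ if $h_i<h_j$, or if $h_i=h_j$ and $i>j$. Let $k_j$ be the minimum in \eqref{eq:E}, attained at a pair $a,b$. Let $z_j$ be the sequence equal to $p^{k_j}$ for $a<i<b$ and zero elsewhere. Then $z_j\in Z$, and $z_j$ vanishes at all $i\succ j$. Both $z_j$ and its $j$th coordinate have order $p^{E_j(\ell,h)}$. Looking at the largest index in a relation shows that the subgroups $\langle z_j\rangle$ form a direct sum.

To see that they generate, take $v\neq0$ in $Z$. Let $j$ be the $\prec$-largest index with $v_j\neq0$, and let $k<h_j$ be the $p$-adic valuation of $v_j$. Let $\{a+1,\ldots,b-1\}$ be the largest interval containing $j$ on which $h_i>k$. The congruences force each $v_i$ in this interval to be nonzero of valuation $k$. Hence the interval contains neither $-1$ nor $N$, and its members satisfy $\ell_i\leq k$ and $i\preceq j$. Also $h_a,h_b\leq k$ by maximality.

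The pair $a,b$ therefore occurs in \eqref{eq:E}, and $k_j\leq k$. Subtracting a multiple of $z_j$ kills $v_j$ without changing the coordinates $\succ j$. We finish by induction.
\end{proof}

\subsection{Constant coefficients}

\begin{proof}[Proof of Theorem~\ref{th:groups}(a)]
The case $N=0$ is clear. We want the kernel of $\partial=\partial_{\alpha-\epsilon}$ if $\epsilon=0$, and its cokernel if $\epsilon=1$. These groups are finitely generated with $p$-primary torsion, so we may localize at $p$. Multiplying the $j$th summands by $c_0\cdots c_{j-1}$ then removes the $c_j$ from the formula.

For $M=\mZ$ and $j\geq1$ we have $M_j^{(k)}=p^{\max(k,0)}\Z$. Multiply the $j$th summands by $p^{\ell_j}$. The target summands become the groups $V_j$. Since $\ell_j-d_j=\ell_{j-1}$, the source summands with $j\geq1$ become the groups $U_j$. This holds for both values of $\epsilon'$, and the map becomes $\delta$.

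The source summand with $j=0$ is zero if $d_0<0$. It is $\Z$ if $d_0=\epsilon'=0$, and it is $V_0$ otherwise. Suppose it is $\Z$. As the target is finite, the kernel is then the sum of $\Z$ and the kernel obtained by deleting this summand. The cokernel is unchanged if we replace this summand by $V_0$.

In all cases, then, we should take $U_0=V_0$ if $n_0>0$ and $U_0=0$ if $n_0\leq0$, and add $\Z^r$. These choices correspond to taking $\ell_{-1}=h_{-1}$ very negative or very positive. Now apply Lemma~\ref{le:chain}.
\end{proof}

\begin{example}
Let $N=2$. The degree $2\lambda(p)-2\lambda(1)$ has dimensions $(0,4,0)$, with $(\ell_0,\ell_1,\ell_2)=(0,2,2)$ and $(h_0,h_1,h_2)=(2,3,2)$. We get $\Z\oplus\Z/p$, in agreement with \cite{DH}. The degree $3-2\lambda(p)+\lambda(1)$ has dimensions $(1,-1,3)$ and gives $\Z/p$. This is an exception to the vanishing in geometric dimension $1$ asserted for $C_{p^2}$ in \cite[Section 8]{DH}. It also follows from the first calculation by Anderson duality, in the form given in \cite[Section 2]{BG2}.
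\end{example}

\subsection{Burnside and representation rings}
The key point is that a given degree sees only half of the structure maps of $M$. Let $D_\alpha(M)$ be the diagram of groups $M_0,\ldots,M_N$ in which $M_{j-1}$ and $M_j$ are joined by a single arrow. This arrow is $\res$ if $n_j>0$ and is $\tr$ if $n_j\leq0$.

\begin{lemma}\label{le:half}
Fix $\alpha$. For $M$ plain and finitely generated, the isomorphism type of $H^\alpha(M)$ depends only on the isomorphism type of $D_\alpha(M)$.
\end{lemma}

\begin{proof}
The target of $\partial$ is the finite group $\bigoplus_jM_j/p^{w_j}M_j$. The source summand with $j=0$ involves no structure maps. For the summand with index $j\geq1$ there are three cases.

If $d_j<0$, then $n_j\leq0$. The summand is $M_{j-1}/p^{w_{j-1}}M_{j-1}$, and it maps to the target by $p^{-d_j-1}\tr$ and $-c_{j-1}$.

If $n_j>0$, then $d_j\geq0$. The summand is a quotient of $M_j$, and it maps by $1$ and $-c_{j-1}p^{d_j}\res$. For the cokernel it does not matter which quotient this is. For the kernel we have $\epsilon=0$, so either $d_j>0$, or $\epsilon'=1$ and $j<N$. In both cases the quotient is $M_j/p^{w_j}M_j$.

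The remaining case is $d_j=n_j=0$. Then $\epsilon=0$, so we are computing a kernel, and the summand is $M_j/p^{N-j}\tr M_{j-1}$. Because the target is finite, the kernel has the same rank as the source. Its torsion subgroup is the kernel of $\partial$ on the torsion of the source. A torsion class in our summand is represented by an $x$ with $mx=\tr y$ for some $m\neq0$. Then $\res x=py/m$, which is determined by $\tr$.
\end{proof}

For $0\leq i\leq N$ and $S\subseteq\{i+1,\ldots,N\}$, let $Z_{i,S}$ be the plain Mackey functor that is $\Z$ at levels $j\geq i$ and zero below. Between levels $j-1$ and $j>i$, we take $(\res,\tr)=(p,1)$ if $j\in S$, and $(\res,\tr)=(1,p)$ otherwise.

For $j\in S$ we have $(Z_{i,S})_j^{(k)}=p^{\max(k-1,0)}\Z$ and $p^{d_j}\res=p^{d_j+1}$. So the map $\partial$ for $Z_{i,S}$ is the map for $\mZ$ over $G/G_i$, with $d_j$ increased by one for each $j\in S$. Therefore
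\begin{equation}\label{eq:forms}
H^\alpha(Z_{i,S})\cong\cH(n_i,\tilde n_{i+1},\ldots,\tilde n_N),\qquad
\tilde n_j=\begin{cases}n_j+2&\text{if $j\in S$},\\n_j&\text{if $j\notin S$.}\end{cases}
\end{equation}
This reflects the known relation between forms of $\mZ$ and suspensions of $H\mZ$ \cite{Ze}.

\begin{proof}[Proof of Theorem~\ref{th:groups}(b) and (c)]
In $\mA$ we have $\tr[G_{j-1}/G_i]=[G_j/G_i]$ and $\res[G_j/G_i]=p[G_{j-1}/G_i]$ for $i<j$, while $\res[G_j/G_j]=[G_{j-1}/G_{j-1}]$. For $0\leq i\leq j$ define
\[
f_{j,i}=\begin{cases}
[G_j/G_{i-1}]-p\,[G_j/G_i]&\text{if $i\geq1$ and $n_i>0$},\\
[G_j/G_{\min(j,b(i))}]&\text{otherwise.}
\end{cases}
\]
The intervals $[a,b(a)]$, for $a$ of the second kind, partition $\{0,\ldots,N\}$. Fix such an $a\leq j$ and put $c=\min(j,b(a))$. The elements $f_{j,a},\ldots,f_{j,c}$ are obtained from $[G_j/G_a],\ldots,[G_j/G_c]$ by an invertible triangular substitution. So the $f_{j,i}$ form a basis of $A(G_j)$.

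If $n_j>0$ and $j\geq 1$, the formulas above give
\[
\res f_{j,i}=\begin{cases}
0&\text{if $i=j$},\\ f_{j-1,i}&\text{if $i<j\leq b(i)$},\\ p\,f_{j-1,i}&\text{if $b(i)<j$.}
\end{cases}
\]
If $n_j\leq0$ and $i<j$, then $b(i)<j$ and $\tr f_{j-1,i}=f_{j,i}$. Thus $D_\alpha(\mA)$ is isomorphic to $D_\alpha(\bigoplus_iZ_{i,S_i})$, where $S_i=\{j:j>b(i)\}$. Lemma~\ref{le:half} and \eqref{eq:forms} give (b).

In $\mRU$, restriction is a split surjection. Transfer is a split injection, because distinct characters induce to disjoint sums of characters. So we can choose isomorphisms $RU(G_j)\cong RU(G_{j-1})\oplus\Z^{\varphi(p^j)}$ under which the $j$th arrow of $D_\alpha(\mRU)$ is the projection or the inclusion. This is the diagram of $\bigoplus_iZ_{i,S_i}^{\oplus\varphi(p^i)}$, where now $S_i=\{j>i:n_j\leq0\}$. Part (c) follows in the same way.
\end{proof}

\subsection{The groups that occur}

\begin{proof}[Proof of Corollary~\ref{co:which}]
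From \eqref{eq:E} we see that $E_j(\ell,h)\leq h_j-\ell_j\leq N-j$. Also $E_j(\ell,h)>0$ forces $h_{j-1}<h_j$ and $h_j\geq h_{j+1}$, so two adjacent exponents cannot both be positive. The same holds for $E_j(-h,-\ell)$. If $r=1$ then $h_{-1}=+\infty$ and $E_0=0$. These facts give the stated embeddings.

Conversely, complex degrees realize all sequences $(d_0,\ldots,d_N)$. So $h_0,\ldots,h_N$ can be prescribed freely up to a common constant. Given $0\leq k_i\leq N-2i$, take $d_0=1$, $h_{2i}=Ci$ and $h_{2i+1}=Ci-k_i$, with $C>2N$. Then \eqref{eq:E} gives $E_{2i}=k_i$ and $E_{2i+1}=0$. For the infinite groups take $d_0=0$ and $h_0=-C$, and move this pattern one place to the right.

The torsion in the $i$th summand of Theorem~\ref{th:groups}(b) needs at most $\lceil(N-i)/2\rceil$ generators. These numbers add up to $\lfloor(N+1)^2/4\rfloor$. Take $n_j=4$ for $N-j$ odd and $n_j=-4$ for $N-j$ even. In each summand, the sequence $h$ then has a strict local maximum at every position with $N-j$ odd. Each of these gives a nonzero cyclic factor, so the bound is attained.
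\end{proof}

\section{Change of groups}\label{se:change}

Now let $G$ be any finite group. We pass from $p$-groups to $G$ using the idempotents of the Burnside ring.

\subsection{The idempotent splitting}
We quote the following from \cite{Ar} and \cite[Chapter V]{LMS}. The primitive idempotents $e_J\in A(G)_{(p)}$ are indexed by the conjugacy classes of $p$-perfect subgroups $J$. For $G$-spectra $X$ and $Y$, with $X$ finite, geometric fixed points give an isomorphism
\[
e_J[X,Y]^G_{(p)}\cong e_1[\Phi^JX,\Phi^JY]^{\Gamma_J}_{(p)}.
\]
Restriction identifies the right side with the stable elements in $[\Phi^JX,\Phi^JY]^{P_J}_{(p)}$.

Take $Y=HM$, and let $X$ be a suspension of $G/K_+$, where $K/J$ is a $p$-subgroup of $\Gamma_J$. This shows that $e_1\Phi^J(HM)_{(p)}$ is the Eilenberg--Mac Lane spectrum of a Mackey functor $M_J$ whose value at $K/J$ is $e_JM(G/K)_{(p)}$. Hence
\begin{equation}\label{eq:split}
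H_G^\alpha(\pt;M)_{(p)}\cong\bigoplus_JH^{\alpha^J}_{\Gamma_J}(\pt;M_J),
\end{equation}
and each summand consists of the stable elements for $P_J$. For $M=\mA$, the value of $M_J$ at $K/J$ is $A(K/J)_{(p)}$. For $M=\mZ$ only $J=1$ contributes.

The next result extends Theorem~\ref{th:model} to all cyclic groups, one prime at a time.

\begin{prop}\label{pr:cyclic}
Let $G=P\times Q$ be cyclic, with $P$ its Sylow $p$-subgroup, and let $M$ be any Mackey functor. For $J\subseteq Q$, let $M_J^\alpha$ be the summand of the $P$-Mackey functor $M_J$ on which $Q$ acts through the determinant of $\alpha^J$. Then
\[
H^\alpha_G(\pt;M)_{(p)}\cong\bigoplus_{J\subseteq Q}H_P^{\alpha^J}(\pt;M_J^\alpha).
\]
\end{prop}

\begin{proof}
Here the stable elements are the $Q$-invariants. An element $g\in Q$ acts on each irreducible plane by a rotation, which is $P$-homotopic to the identity. If $g$ acts on a line by $-1$, then $|Q|$ is even and $P$ acts trivially on that line. So $g$ acts on the $P$-spectrum $S^{\alpha^J}$ by the integer $\det(g\mid\alpha^J)$. As $|Q|$ is invertible, we may take the corresponding eigenspace in the coefficients.
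\end{proof}

\subsection{Cyclic Sylow subgroups}
Suppose that $P$ is cyclic. For $Q\subseteq P$ define $\theta_Q\colon N_G(Q)\to\F_p^\times$ by
\[
\theta_Q(g)=\det(g\mid\alpha)\,\chi(g)^{\lfloor\dim\alpha/2\rfloor},
\]
where $\chi$ is now the action on $\Hom(Q,\F_p)$, and $\chi=1$ if $Q=1$.

\begin{lemma}\label{le:action}
Let $M$ be a Mackey functor whose values on subgroups of $P$ are those of $\mZ_{(p)}$ or of $\mA_{(p)}$, with the usual structure maps and conjugations. Let $g\in N_G(Q)$ have order prime to $p$. Then $g$ acts on $H_Q^\alpha(\pt;M)$ as the identity if $\theta_Q(g)=1$, and has no nonzero fixed vectors otherwise.
\end{lemma}

\begin{proof}
Let $Q_j\subseteq Q$ be the subgroup of order $p^j$. Since $g$ normalizes every subgroup of $Q$, it acts trivially on each $M(G/Q_j)$.

If $p=2$, then $g$ centralizes $Q$. The group of $Q$-equivariant isometries of a representation has a $2$-group of components. So $g$ acts on $S^\alpha$ by a map that is $Q$-homotopic to the identity, and we are done.

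Let $p$ be odd. We carry out the construction of Section~\ref{se:models} over the group $Q\langle g\rangle$. That is, let $L_j$ and $T_j$ be the cones of $W_{Q_{j-1}}\to B_{Q_j}$ and $W_{Q_j}\to B_{Q_j}$. The cancellation in Lemma~\ref{le:triangle} gives the same triangle with $B_Q$ in place of $\mA$. Over $Q$ it becomes the original triangle. Hence the sequence \eqref{eq:four} for $Q$ is $g$-equivariant.

Write $\dim\alpha^{Q_j}=2d_j+\epsilon$. For an actual representation $V$ of $G$, the unit $\omega_j$ is $u_{V^{Q_j}}\,a_{V-V^{Q_j}}$, up to a choice of orientation. The element $g$ fixes the $a$-class and multiplies the $u$-class by $\det(g\mid V^{Q_j})$. On the groups \eqref{eq:pieces} in degree $2d$ it acts by a scalar congruent to $\chi(g)^d$ modulo $p$. Indeed, each of these is a quotient of the group cohomology or Tate cohomology of a quotient of $Q$, with trivial coefficients. So $g$ acts on the $j$th summands in \eqref{eq:four} by scalars congruent to
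\[
\det(g\mid\alpha^{Q_j})\,\chi(g)^{d_j}.
\]

We claim that this does not depend on $j$. For an actual representation $V$, let $U$ be the complement of $V^{Q_{j+1}}$ in $V^{Q_j}$, and suppose $U\neq0$. The group $Q/Q_j$ acts freely on the unit sphere of $U$, so $e(U)$ generates $H^{\dim U}(Q/Q_j;\Z)$. The element $g$ multiplies this class by $\det(g\mid U)$. Thus $\det(g\mid U)\chi(g)^{\dim U/2}=1$ in $\F_p$, which proves the claim.

All the scalars are therefore congruent to $\theta_Q(g)$. If $\theta_Q(g)\neq1$, then $g-1$ is invertible on the middle terms of \eqref{eq:four}. If $\theta_Q(g)=1$, then $g$ is the identity on them, because its order is prime to $p$. Both properties pass to the kernel and cokernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sylow}]
By \eqref{eq:split}, it suffices to find the stable elements in $H_P^\alpha(\pt;M)$ for $M$ as in Lemma~\ref{le:action}. Any $g\in G$ normalizes $P\cap gPg^{-1}$, since $P$ has only one subgroup of each order. So $x$ is stable if and only if $\res^P_Qx$ is $N_G(Q)$-invariant for every $Q\subseteq P$.

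If $\alpha$ is not $p$-admissible, some $g\in N_G(P)$ of order prime to $p$ has $\theta_P(g)\neq1$. By Lemma~\ref{le:action}, no nonzero element is stable.

Suppose that $\alpha$ is $p$-admissible, and fix $Q\subseteq P$. If $Q=1$ we may assume that $\dim\alpha=0$, since otherwise $H^\alpha_Q(\pt;M)=0$. Then $\theta_Q$ agrees with $\theta_P$ on $N_G(P)$. The kernel of $\theta_Q$ is normal in $N_G(Q)$ and contains $P$. The Frattini argument gives $N_G(Q)=\ker(\theta_Q)\,N_G(P)$, so $\theta_Q$ is trivial.

The group $N_G(Q)$ is generated by $P$ and its elements of order prime to $p$. The former fixes $\res_Q^Px$, and the latter do so by Lemma~\ref{le:action}. So every $x$ is stable. The resulting isomorphisms are induced by restriction and geometric fixed points, and hence are multiplicative.
\end{proof}

\begin{remark}
Suppose that all Sylow subgroups are cyclic. Each homogeneous group is finitely generated, so the integral ring is the limit of its localizations over its rationalization, as in \cite[Section 9]{DH}. The rationalization of a class is the list of its degrees on the fixed sets of virtual dimension zero. In the coordinates of Theorem~\ref{th:ring}, these are the images of the $x_j$ with $n_j=d_j=0$ in $(M_j/\tr M_{j-1})\otimes\mathbb Q$. So Theorems~\ref{th:ring} and~\ref{th:sylow} determine the integral rings for $\mZ$ and $\mA$.
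\end{remark}

\subsection{Noncyclic Sylow subgroups}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
If all Sylow subgroups are cyclic, Theorem~\ref{th:sylow} and Corollary~\ref{co:which} bound both the rank and the order of the torsion.

Suppose instead that a Sylow $p$-subgroup $P$ is not cyclic. Let $R$ be the even part of $\pi_*\Phi^PH\mZ$, which is a commutative graded $\F_p$-algebra with an action of $N_G(P)$. Take
\[
\alpha=2m\bigl(\mathbb R[G]-|G/P|\bigr)-2k,\qquad m>k+1.
\]
Over $P$ this is $V-2k$, where $V^P=0$ and $\dim V^Q\geq2m$ for every proper subgroup $Q$ of $P$. Hence $H^\alpha_Q(\pt;\mZ)=0$ for all such $Q$, and isotropy separation gives $H_P^\alpha(\pt;\mZ)\cong R_{2k}$. This isomorphism is $N_G(P)$-equivariant, because the determinant of $\alpha^P$ is trivial. Taking stable elements, we find
\[
H^\alpha_G(\pt;\mZ)_{(p)}\cong R_{2k}^{N_G(P)}.
\]
It remains to show that these vector spaces have unbounded dimension.

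Each complex character $\lambda$ of $P$ of order $p$ gives a class $y_\lambda=u_\lambda/a_\lambda\in R_2$, where $u_\lambda$ is the usual orientation class for $H\mZ$. The group $N_G(P)$ permutes these classes. Since $P$ is not cyclic, there are two such characters $\lambda$ and $\mu$ for which $E=P/K$ has order $p^2$, where $K=\ker\lambda\cap\ker\mu$.

The connective $E$-spectrum $\Phi^KH\mZ$ has as its $\underline\pi_0$ a quotient of $\mZ$ by transfers from proper subgroups. These are multiples of $p$, so there is a ring map $\Phi^KH\mZ\to H\underline{\F}_p$. Follow this by Borel completion and apply $\Phi^E$. We get a ring map from $R$ to the localization of $H^*(E;\F_p)$ at the Euler classes of the nontrivial characters. It sends $y_\lambda$ and $y_\mu$ to $e(\lambda)^{-1}$ and $e(\mu)^{-1}$, which are algebraically independent.

So the subalgebra of $R$ generated by all the $y_\lambda$ has Krull dimension at least two. Its ring of $N_G(P)$-invariants is finitely generated and has the same dimension. The graded pieces of that ring therefore have unbounded dimension.
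\end{proof}

\end{document}
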